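# Permutation extropy: an asymptotic law for chaotic interval maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giri and Kayal proposed permutation extropy as a time series complexity measure and supported it with plots for the logistic map and other systems. We determine what it measures on chaotic interval maps. Let $J_k$ be the permutation extropy at embedding dimension $k$, and let $P$ be the geometric pressure. For smooth multimodal maps with negative Schwarzian derivative and an absolutely continuous invariant measure, we prove $1-J_k=e^{kP(2)+o(k)}$ with no condition on the critical orbits. We also compute the Rényi permutation entropy rates. For almost every chaotic logistic parameter we prove the sharper law $1-J_k=k^{-\theta+o(1)}e^{kP(2)}$, where $\theta\in(1/2,1)$ solves $P(2-2\theta)+\theta P(2)=0$. Finally, we exhibit logistic maps that permutation entropy and permutation extropy rank in opposite orders for all large $k$.

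**Keywords:** Complexity, Permutation extropy, Rényi entropy, Geometric pressure, Logistic map

## 1. Introduction

Ordinal patterns measure the complexity of a time series through comparisons alone. If $p_k(\pi)$ is the frequency of the pattern $\pi$ among windows of length $k$, the permutation entropy of Bandt and Pompe [2] is
$$H_k=-\sum_\pi p_k(\pi)\log p_k(\pi).$$
Bandt, Keller and Pompe [3] proved that $H_k/k$ tends to the Kolmogorov–Sinai entropy for piecewise monotone interval maps. Generic continuous maps were recently studied in [4].

Building on the extropy of Lad, Sanfilippo and Agrò [5], Giri and Kayal [1] introduced the permutation extropy
$$J_k=-\sum_\pi(1-p_k(\pi))\log(1-p_k(\pi)).$$
They compared it numerically with bifurcation diagrams and observed that it can rank logistic maps differently from $H_k$. They did not identify a dynamical quantity behind it.

Extropy is closely related to the Rényi entropy of order two. Gutjahr and Keller [6] compared Rényi permutation entropies with the Kolmogorov–Sinai entropy, and [7] gives limit theorems for estimators at fixed $k$. The expression of Rényi entropy rates through pressure is familiar in physics [8] and is a theorem for Gibbs measures [9]. For unimodal maps, Nowicki and Sands [10] linked positivity of the Rényi entropy to the Collet–Eckmann condition. The Gibbs theory does not apply to maps with critical points. Their invariant densities are typically not square integrable, and Rényi entropies are governed by exponentially rare orbits.

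In this work we find the exponential rate of $1-J_k$ in the presence of critical points, and then the power of $k$ that multiplies it. For almost every chaotic logistic map,
$$1-J_k=k^{-\theta+o(1)}e^{kP(2)},\qquad P(2-2\theta)+\theta P(2)=0.$$
To our knowledge, the exponent $\theta$ has not appeared before, even for uniformly expanding maps.

Section 2 sets up the method. Section 3 treats multimodal maps, unimodal maps and the logistic map in turn. Section 4 gives conclusions.

## 2. Methodology

### 2.1 Setting

Put $Q_k(q)=\sum_\pi p_k(\pi)^q$. Summing the series $p+(1-p)\log(1-p)=\sum_{j\ge2}p^j/(j(j-1))$, whose leading term is noted in [5], gives
$$\tfrac12Q_k(2)\le 1-J_k\le Q_k(2).\tag{1}$$

Call a $C^\infty$ map $f$ of a compact interval $I$ *admissible* if:

- it has finitely many critical points, all non-flat, and negative Schwarzian derivative elsewhere;
- it is topologically exact, that is, every open interval is mapped onto $I$ by some iterate;
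- it has an ergodic absolutely continuous invariant probability (acip) $\mu$ with positive Lyapunov exponent.

The time series is $x_i=f^i(x)$. We take $p_k(\pi)$ to be the $\mu$-probability that $(x_0,\dots,x_{k-1})$ has pattern $\pi$. This is the limiting frequency of $\pi$ along almost every orbit.

For an invariant probability $\omega$, let $h(\omega)$ be its entropy and $\chi(\omega)=\int\log|f'|\,d\omega$. Define
$$P(t)=\sup_\omega\{h(\omega)-t\chi(\omega)\},\qquad \chi_*=\inf_\omega\chi(\omega).$$
We write $|A|$ or $\mathrm{Leb}(A)$ for Lebesgue measure, and ignore countable sets in coverings. Constants in $\lesssim$ and $\asymp$ may depend on $f$ and on fixed auxiliary parameters, but not on times or on the intervals being estimated.

We use the Koebe distortion principle [11] and three published facts.

**(F1)** [12, Main Theorem and §1] Every invariant probability satisfies $0\le h(\omega)\le\chi(\omega)$, and $\chi_*$ is the infimum of the exponents of repelling cycles. There is $\delta_0>0$ such that, for every $\chi'<\chi_*$ and every interval $T$ with $|T|\le\delta_0$, the components of $f^{-n}T$ have length $\lesssim e^{-n\chi'}$. (Uniformity in $T$ follows by a finite covering.)

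**(F2)** [13] We have $h(\mu)=\chi(\mu)$, and the density of $\mu$ is bounded below on some interval. Since a Lipschitz iterate maps that interval onto $I$, it follows that $\mu\gtrsim\mathrm{Leb}$.

**(F3)** [14, Theorem A] Suppose $\chi_*>0$, $t\ge0$ and $P(t)+t\chi_*>0$. Then $P$ is real analytic near $t$. There is a non-atomic probability $\nu_t$, positive on open sets, with
$$\nu_t(fA)=\int_Ae^{P(t)}|f'|^t\,d\nu_t$$
whenever $f$ is injective on $A$. The supremum defining $P(t)$ is attained by an ergodic measure $\hat\nu_t\ll\nu_t$ with $\hat\nu_t\gtrsim\nu_t$. For some $\rho<1$, the $\hat\nu_t$-covariance of $\varphi\circ f^n$ and $\psi$ is $O(\rho^n\|\varphi\|_\infty\|\psi\|_{\rm Lip})$, for continuous $\varphi$ and Lipschitz $\psi$.

By (F1) and (F2), $P$ is finite and convex, $P(1)=0$, and
$$P(t)\ge(1-t)h(\mu),\qquad -q\chi_*\le P(q)\le-(q-1)\chi_*\quad(q\ge1).\tag{2}$$

### 2.2 Patterns and laps

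A *lap of order $n$* is a component of $\{x\in\operatorname{int}I:Df^n(x)\ne0\}$. The *itinerary* of a point lists the laps of order one that its orbit visits. Laps of order $n$ correspond bijectively to itineraries of length $n$. Summing over the laps $\Lambda$ of order $n$, put
$$Z_n(q)=\sum\mu(\Lambda)^q,\qquad L_n(q)=\sum|\Lambda|^q.$$
Let $d$ be the number of critical points. The first lemma follows the idea of [3].

**Lemma 1.** *On a lap of order $n$, the pattern of $(x_0,\dots,x_n)$ is determined by the signs of the $n$ functions $x_n-x_i$, each of which has at most one zero. Conversely, a pattern occurs in at most $(n+1)^d$ laps, and in at most two if $d=1$.*

*Proof.* Let $i<j<n$. If $x_i$ and $x_j$ lie in different laps of order one, the itinerary orders them. Otherwise their order is determined by that of $x_{i+1},x_{j+1}$. Repeat until the larger index is $n$. Two zeros of $x_n-x_i$ would give two fixed points of $f^{n-i}$ in one of its laps. The interval between them would be invariant under $f^{n-i}$, contradicting exactness.

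Given the pattern, the itinerary is determined by the positions of the critical points among the sorted values $x_0,\dots,x_{n-1}$. If $d=1$, the critical point is adjacent to the value whose image is extreme. ∎

Each lap thus meets polynomially many pattern classes, and conversely. Passing to the common refinement gives, for fixed $q>0$,
$$\log Q_{n+1}(q)=\log Z_n(q)+O(\log n).\tag{3}$$

We also need a standard distortion estimate.

**Lemma 2.** *Suppose $n^{-1}\log|Df^n(y)|\to\chi\ge0$, and let $\eta>0$. For large $n$, we have $Df^j(z)/Df^j(y)\in[1/2,2]$ whenever $j\le n$ and $|z-y|\le e^{-n(\chi+\eta)}$.*

*Proof.* For large $n$ and all $j\le n$, we have $|Df^j(y)|\le e^{n(\chi+\eta/3)}$ and $|f'(f^jy)|\ge e^{-n\eta/3}$. As long as the claim holds, $|f^jz-f^jy|\le2e^{-2n\eta/3}$, so $f'(f^jz)/f'(f^jy)=1+O(e^{-n\eta/3})$. A product of at most $n$ such factors lies in $[1/2,2]$, which closes the induction. ∎

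### 2.3 Blocks

Assume here that $\chi_*>0$. We cut orbits at the times when they reach a fixed scale with bounded distortion. The principle that few itineraries avoid such times comes from Hofbauer's towers [15] and the bad pull-backs of [14].

Fix $0<\varepsilon<\chi_*/4$ and put $\varepsilon'=2\varepsilon/\chi_*$. Let $\mathcal B$ be a partition of $I$ into open intervals of length $\delta/2$, where $\delta\le\delta_0$ is chosen in Lemma 3. Write $3B$ for the concentric triple of $B$.

A *block of order $l\ge1$* is an interval $U$, contained in an interval $\hat U\subset I$, such that $f^l$ maps $\hat U$ diffeomorphically onto $3B$ and $U$ onto $B$, for some $B\in\mathcal B$. We call $B$ its *target*. The blocks of order zero are the members of $\mathcal B$.

The blocks of order $l$ form a disjoint family $\mathcal U_l$. By Koebe, $f^l$ has uniformly bounded distortion on each of them. By (F1), their lengths are $\lesssim e^{-l\chi'}$ for every $\chi'<\chi_*$.

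For an open interval $T$, let $E_l(T)$ be the set of points of $T$ lying in no block $U$ of order $1,\dots,l$ with $\hat U\subset T$. A *first block of $T$* is a block $U$ of some order $l\ge1$ that meets $E_{l-1}(T)$ and has $\hat U\subset T$. With $E_\infty=\bigcap_lE_l$, the first blocks of order greater than $l$ cover $E_l(T)\setminus E_\infty(T)$.

**Lemma 3.** *If $\delta$ is small, the following hold uniformly in $T$.*

*(a) The set $E_l(T)$ meets $\lesssim e^{\varepsilon l}$ laps of order $l$, and $T$ has $\lesssim e^{\varepsilon l}$ first blocks of order $l$.*

*(b) $|E_l(T)|\lesssim e^{-l\chi_*/2}$.*

*(c) There is a block $U$ with $\hat U\subset T$ and $|U|\gtrsim|T|^{1+\varepsilon'}$.*

*Proof.* By exactness, no critical point is periodic. Given $N$, choose $\kappa$ so that no orbit visits the $\kappa$-neighbourhood of the same critical point twice within $N$ steps. By exactness again, choose $\delta$ so that all forward images of intervals of length at least $\kappa$ have length at least $\delta$.

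Let $x\in E_l(T)$ and $1\le t\le l$. Let $T_t$ be the intersection of $T$ with the lap of order $t$ containing $x$. Some endpoint $e$ of $T_t$ satisfies
$$|f^tx-f^te|<\delta,\tag{4}$$
since otherwise $x$ would lie in a block $U$ of order $t$ with $\hat U\subset T$.

If $e\in\partial T$, the itinerary of $x$ on $[0,t)$ is the one-sided itinerary of $e$, and we stop. Otherwise $c=f^se$ is critical for some $s<t$. Then the itinerary of $x$ on $[s,t)$ is a one-sided itinerary of $c$, and (4) gives $|f^sx-c|<\kappa$.

Start with $t=l$, and repeat with $t=s$ as long as $s\ge1$. At most $d(l/N+1)$ times $s$ arise. The number of possible itineraries is therefore at most
$$2\sum_{r\le d(l/N+1)}\binom lr(2d)^r\lesssim e^{\varepsilon l},$$
if $N$ is large. A lap of order $l-1$ contains at most $(d+1)\#\mathcal B$ blocks of order $l$. This proves (a).

By (4), the part of $E_l(T)$ in one lap is covered by two intervals whose $f^l$-images have length at most $\delta$. Now (F1) with $\chi'=3\chi_*/4$ gives (b).

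By (b), the first blocks of order at most $l_0=(2/\chi_*)\log(1/|T|)+O(1)$ cover half of $T$. By (a), there are $\lesssim e^{\varepsilon l_0}\asymp|T|^{-\varepsilon'}$ of them. This gives (c). ∎

**Lemma 4.** *For $t>0$, we have $\sum_{U\in\mathcal U_l}|U|^t\le e^{lP(t)+o(l)}$.*

*Proof.* We use the usual horseshoe argument. Fix a target $B$, a compact interval $B'\subset B$, and $M$ with $f^MB'=I$. Let $F$ consist of $f^M(\partial B')$ and the critical values of $f^M$.

The blocks of order $l$ with target $B$ have disjoint closures, so at most $\#F$ of these closures meet $F$. Those blocks satisfy the required bound, because $-t\chi_*\le P(t)$.

Every other closure $\bar U$ is the diffeomorphic $f^M$-image of an interval in $B'$. These intervals are disjoint, and $f^{l+M}$ maps each onto $\bar B$ with derivative $\lesssim1/|U|$ in absolute value. Lift the Bernoulli measure with weights proportional to $|U|^t$ to this horseshoe, and average it under $f$. The definition of $P$ gives $(l+M)P(t)\ge\log\sum|U|^t-O(1)$. ∎

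**Lemma 5.** *Let $\sigma$ be a finite non-atomic measure such that*
$$\sigma(W\cap f^{-a}A)\asymp\sigma(W)\sigma(A)\qquad(W\in\mathcal U_a,\ A\subset f^aW).\tag{5}$$
*Then*
$$f^j_*\sigma\lesssim\sum_{a=0}^j\sigma\Big(\bigcup\mathcal U_a\Big)\sum_{B\in\mathcal B}f^{j-a}_*\big(\sigma|E_{j-a}(B)\big).\tag{6}$$
*Moreover,*
$$\mu\lesssim\sum_{m\ge0}\sum_{B\in\mathcal B}f^m_*\big(\mathrm{Leb}|E_m(B)\big).\tag{7}$$

*Proof.* Let $W$ be the block containing $x$ with the largest order $a\le j$, and let $B=f^aW$. Then $f^ax\in E_{j-a}(B)$, because a block $U$ with $\hat U\subset B$ pulls back to a block inside $W$. Summing (5) over $a$ and $W$ gives (6).

Lebesgue measure satisfies (5) by Koebe. By (F2) and the ergodic theorem, the Cesàro averages of $f^j_*\mathrm{Leb}$ converge to $|I|\mu$ on every Borel set. This gives (7). ∎

## 3. Asymptotic Analysis

### 3.1 Multimodal Maps

**Theorem 1.** *For every admissible map and every $q>1$,*
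$$\lim_{k\to\infty}\frac1k\log Q_k(q)=P(q).$$
*If $\chi_*>0$, the same holds for $0<q<1$. In particular, $1-J_k=e^{kP(2)+o(k)}$ for every admissible map.*

Equivalently, the Rényi permutation entropy rate of order $q$ is $P(q)/(1-q)$.

*Proof.* By (1) and (3), it suffices to treat $Z_n(q)$.

*Lower bound.* Let $\omega$ be ergodic and $\eta>0$. The partition into laps is generating, by exactness. Lemma 2 and the Birkhoff and Shannon–McMillan–Breiman theorems give, for large $n$, at least $e^{n(h(\omega)-\eta)}$ laps of order $n$ with length at least $e^{-n(\chi(\omega)+\eta)}$. Since $\mu\gtrsim\mathrm{Leb}$, we get $\liminf n^{-1}\log Z_n(q)\ge P(q)$.

*Upper bound for $q>1$.* If $\chi_*=0$, then $P(q)=0$ by (2), and $Z_n(q)\le1$ suffices. Assume $\chi_*>0$, and take $\varepsilon$ so small that $q'=q/(1+\varepsilon')>1$ and $\varepsilon<-P(q)/q$.

By Lemma 3(c), each lap $\Lambda$ of order $n$ contains a block $U$ with $|\Lambda|^q\lesssim|U|^{q'}$. Choose $M$ with $f^MB=I$ for all $B\in\mathcal B$. The order $l$ of $U$ exceeds $n-M$, since otherwise $f^{l+M}$ would map the open interval $U$ diffeomorphically onto $I$. Since $P(q')<0$, Lemma 4 gives
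$$L_n(q)\lesssim\sum_{l>n-M}\sum_{U\in\mathcal U_l}|U|^{q'}\le e^{nP(q')+o(n)}.$$
The left side does not depend on $\varepsilon$, so
$$L_n(q)\le e^{nP(q)+o(n)}.\tag{8}$$

For a fixed lap $\Gamma$ of order $m$, the nonempty sets $\Gamma\cap f^{-m}\Lambda$ are distinct laps of order $m+n$. Hence (7), Lemma 3(a) and Minkowski's inequality give
$$Z_n(q)^{1/q}\lesssim\sum_{m\ge0}e^{\varepsilon m}L_{m+n}(q)^{1/q}\le e^{nP(q)/q+o(n)}.$$

*Upper bound for $q<1$.* Here $P(q)>0$. Take $\varepsilon<\min\{P(q),q\chi_*/4\}$. Decompose $I$ by the last block of order at most $n$, as in Lemma 5. Subadditivity of $u\mapsto u^q$ gives
$$L_n(q)\lesssim\sum_{a\le n}e^{\varepsilon(n-a)}\sum_{W\in\mathcal U_a}|W|^q\le e^{nP(q)+o(n)}.$$

In (7), cover $E_m(B)$, up to a null set, by first blocks $V$ of orders $l>m$. The measure $f^m_*(\mathrm{Leb}|V)$ is carried by one lap of order $l-m$, and its image under $f^{l-m}$ is $\lesssim|V|\,\mathrm{Leb}$. As $L_n(q)$ increases with $n$, this measure contributes $\lesssim|V|^qL_n(q)$. Therefore
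$$Z_n(q)\lesssim L_n(q)\sum_l l\,e^{\varepsilon l}e^{-ql\chi_*/2}\lesssim L_n(q).\qquad∎$$

### 3.2 Unimodal Maps

Write $P_2=P(2)$ and suppose $\chi_*>0$. The convex function $G(s)=P(2-2s)+sP_2$ satisfies
$$G(0)=P_2<0,\qquad G(\tfrac12)=P_2/2<0,\qquad G(1)=P(0)+P(2)\ge2P(1)=0.$$
It therefore has a unique positive zero $\theta$. This zero lies in $(1/2,1]$, and $G<0$ on $[0,\theta)$.

**Theorem 2.** *Let $f$ be admissible with one critical point $c$, and suppose*
$$P_2+2\chi_*>0.\tag{9}$$
*Then $1-J_k=k^{-\theta+o(1)}e^{kP_2}$.*

Two orbits with the same itinerary have different patterns when an earlier value separates their last values. The factor $k^{-\theta}$ is the cost of avoiding this.

By (2), condition (9) implies $\chi_*>0$. Fix $0<\gamma<P_2+2\chi_*$, and let $\nu=\nu_2$ and $\hat\nu=\hat\nu_2$ be given by (F3). By Koebe, $\nu$ satisfies (5), and
$$\nu(U)\asymp e^{-lP_2}|U|^2\lesssim e^{-\gamma l}\qquad(U\in\mathcal U_l).\tag{10}$$
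Write $U^\circ$ for the middle third of an interval $U$.

**Lemma 6.** *Fix $\eta>0$. If $U$ is a block with $\nu(U)\ge n^{-1+\eta}$, then for every $m\ge0$,*
$$\nu\{y:f^iy\notin U^\circ\text{ for all }m\le i\le m+n/4\}\lesssim1/n.$$

*Proof.* By (10), $U$ has order $O(\log n)$, so $|U|\ge n^{-O(1)}$. Let $\psi:I\to[0,1]$ vanish on the middle ninth of $U$, equal $1$ outside $U^\circ$, and have Lipschitz constant $9/|U|$. The middle ninth maps onto a subinterval of the target whose length is bounded below. So (5) and (F3) give $\int\psi\,d\hat\nu\le1-an^{-1+\eta}$ for a constant $a>0$.

Put $\tau=\lceil\log^2n\rceil$ and $r=\lfloor n/(4\tau)\rfloor$. Applying the covariance bound repeatedly gives
$$\int\prod_{j<r}\psi\circ f^{j\tau}\,d\hat\nu\le(1-an^{-1+\eta})^r+n^{O(1)}\rho^\tau\lesssim1/n.$$
The claim follows because $\hat\nu$ is invariant and $\nu\lesssim\hat\nu$. ∎

**Lemma 7.** *Fix $0<\theta'<\theta$ and let $\varepsilon$ be small. Let $D_s$ be the set of pairs $(\zeta,\zeta')\in I^2$ for which no block $U$ with $\nu(U)\ge s$ has $\hat U$ between $\zeta$ and $\zeta'$. Then $D_s$ has area $\lesssim s^{\theta'}$.*

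*Proof.* By Lemma 3(c), each pair in $D_s$ encloses a block $U$ with $\nu(U)<s$ and $|\zeta-\zeta'|\lesssim|U|^{1/(1+\varepsilon')}$. By (10), the area is at most a constant times
$$\sum_U|U|^{2/(1+\varepsilon')}\Big(\frac s{\nu(U)}\Big)^{\theta'}\asymp s^{\theta'}\sum_le^{l\theta'P_2}\sum_{U\in\mathcal U_l}|U|^{2/(1+\varepsilon')-2\theta'}.$$
Since $G(\theta')<0$, Lemma 4 shows that the series converges for small $\varepsilon$. ∎

*Proof of the upper bound in Theorem 2.* Fix $0<\theta'<\theta$ and a small $\eta>0$. Take $\varepsilon$ as in Lemma 7, with also $2\varepsilon<\min\{-P_2,(1-\theta')\gamma\}$.

For $N=m+n$, say that $y$ and $y'$ *collide* if they lie in the same lap of order $N$ and have the same pattern at times $m,\dots,N$. Let $R(m,n)$ be the area of the set of colliding pairs. A pattern occurs in at most two laps, so (7), Lemma 3(a) and Minkowski's inequality give
$$Q_{n+1}(2)^{1/2}\lesssim\sum_{m\ge0}e^{\varepsilon m}R(m,n)^{1/2}.\tag{11}$$

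Decompose $I$ by the last block of order $b\le N$, and then by the first block that follows. Almost every point lies in a set
$$Y_{b,V}=\bigcup\{W\cap f^{-b}V:\ W\in\mathcal U_b,\ f^bW=B\},$$
where $V$ is a first block of some $B\in\mathcal B$ and has order $l>N-b$. Let $R_{b,V}$ be the area of the colliding pairs in $Y_{b,V}^2$. Minkowski's inequality gives $R(m,n)^{1/2}\le\sum R_{b,V}^{1/2}$. We claim that
$$R_{b,V}\lesssim e^{NP_2}\,\nu(V)^{1-\theta'}\,n^{-(1-\eta)\theta'}.\tag{12}$$

Colliding points of $Y_{b,V}$ lie in the same $W$. Change variables to $\zeta=f^{b+l}y$ and $\zeta'=f^{b+l}y'$. The Jacobian is comparable to $|W|^2|V|^2\asymp e^{(b+l)P_2}\nu(W)\nu(V)$. Since $b+l>N$ and $P_2<0$,
$$R_{b,V}\lesssim e^{NP_2}\nu(V)\iint\Phi(\zeta,\zeta')\,d\zeta\,d\zeta'.$$
Here $\Phi\le1$ is the total $\nu$-measure of those $W$ in which the pair corresponding to $(\zeta,\zeta')$ collides. If $l>n/2$, then $\nu(V)^{\theta'}\lesssim1/n$ by (10), and (12) follows.

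Suppose $l\le n/2$, so that $b>m+n/2$. Put $s=Cn^{-1+\eta}/\nu(V)$ with $C$ large, and let $(\zeta,\zeta')\notin D_s$. Pulling back to $V$ and using (5), we find a block $U'$ between $f^by$ and $f^by'$ with $\nu(U')\ge n^{-1+\eta}$. This block does not depend on $W$.

For $m\le i\le m+n/4$, the interval $f^iW$ is exponentially short in $n$, while $|U'|\ge n^{-O(1)}$. So, for large $n$, if $f^iW$ meets the middle third of $U'$, it lies inside $U'$. In that case $y$ and $y'$ order the times $i$ and $b$ differently, and do not collide. Lemma 6 therefore gives $\Phi\lesssim1/n$ outside $D_s$. By Lemma 7, $\iint\Phi\lesssim1/n+s^{\theta'}$, which proves (12).

For each $l$ there are at most $l$ choices of $b$ and $\lesssim e^{\varepsilon l}$ choices of $V$. The series $\sum_l l\,e^{\varepsilon l-(1-\theta')\gamma l/2}$ converges, so $R(m,n)\lesssim e^{(m+n)P_2}n^{-(1-\eta)\theta'}$. Then (11) gives
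$$Q_{n+1}(2)\lesssim e^{nP_2}n^{-(1-\eta)\theta'}.$$
Let $\eta\to0$ and $\theta'\to\theta$, and use (1). ∎

*Proof of the lower bound in Theorem 2.* Take $\varepsilon<\gamma/2$, fix a small $\eta>0$, and put $\tau=\lceil\log^2n\rceil$.

*Step 1: blocks carry a definite mass.* We have $h(\hat\nu)=P_2+2\chi(\hat\nu)>\varepsilon$. By Lemma 3(a) and the Shannon–McMillan–Breiman theorem, $E_\infty(B)$ is $\hat\nu$-null, hence $\nu$-null. Summing (10) over first blocks gives
$$\nu(E_m(B))\lesssim e^{-\gamma m/2}.\tag{13}$$
Total masses in (6) now give $1\lesssim\sum_{a\le j}\nu(\bigcup\mathcal U_a)e^{-\gamma(j-a)/2}$. So, for a set of $n$ with bounded gaps, there is a target $B$ whose blocks of order $n$ have total $\nu$-measure $\gtrsim1$. Since $Q_k(2)$ is nonincreasing in $k$, it suffices to treat these $n$.

*Step 2: intervals of small $\nu$-measure.* Let $h$ and $\chi$ be the entropy and exponent of $\hat\nu_{2-2\theta}$, and put $\beta=P_2+2\chi>0$. The equation $G(\theta)=0$ reads
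$$h-2\chi=-\theta\beta.$$
Put $l=\lceil(1+\eta)\log n/(\beta-2\eta)\rceil$.

The measure $\hat\nu_{2-2\theta}$ charges every member of $\mathcal B$. As in the lower bound of Theorem 1, each member therefore contains at least $e^{l(h-\eta)}$ disjoint intervals $A_0$ of length $e^{-l(\chi+\eta)}$ on which $|Df^l|\ge e^{l(\chi-\eta)}$. The identity in (F3) and the choice of $l$ give
$$\nu(A_0)\le e^{-l(\beta-2\eta)}\le n^{-1-\eta},\qquad\sum|A_0|^2\ge e^{-l(\theta\beta+3\eta)}\gtrsim n^{-\theta-O(\eta)}.$$

*Step 3: moving them away from the critical orbit.* Choose an interval $B'$ with $|B'|\gtrsim1/\tau$ such that $3B'\subset B$ avoids $f^j(\{c\}\cup\partial I)$ for all $j\le\tau$. By Lemma 3(c), $B'$ contains a block $V$ with $|V|\gtrsim\tau^{-2}$. Pull the intervals $A_0$ back from its target to intervals $A\subset V$. Then
$$|A|\ge n^{-O(1)},\qquad\sum|A|^2\gtrsim\tau^{-4}n^{-\theta-O(\eta)}.$$

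For $m\le\tau$, each component of $f^{-m}(3B')$ maps diffeomorphically onto $3B'$. By Koebe and (5),
$$\nu(f^{-m}A)\lesssim\nu(A)/\nu(V)\asymp\nu(A_0).$$
Together with (6) and (13), this gives, uniformly in $A$,
$$\nu\Big(\bigcup_{i<n}f^{-i}A\Big)\lesssim n\big(\tau n^{-1-\eta}+e^{-\gamma\tau/2}\big)\to0.\tag{14}$$

*Step 4: counting collisions.* Let $W\in\mathcal U_n$ have target $B$. For large $n$ and $i\le n-\tau$, we have $|f^iW|<|A|/3$. So if $f^iW$ meets $A^\circ$, then $W\subset f^{-i}A$. By Step 1 and (14), the blocks $W$ for which this never happens have total $\nu$-measure $\gtrsim1$. By (10), they satisfy $\sum|W|^2\gtrsim e^{nP_2}$.

For such $W$, the signs of $x_n-x_i$ with $i\le n-\tau$ are constant on $W\cap f^{-n}A^\circ$. By Lemma 1, this interval carries at most $\tau+1$ patterns. Its length is $\asymp|W||A|$, and these intervals are disjoint for different pairs $(W,A)$. The Cauchy–Schwarz inequality and $\mu\gtrsim\mathrm{Leb}$ give
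$$Q_{n+1}(2)\gtrsim\tau^{-1}e^{nP_2}\sum|A|^2\gtrsim\tau^{-5}n^{-\theta-O(\eta)}e^{nP_2}.$$
Let $\eta\to0$ and use (1). ∎

### 3.3 Logistic Map

Let $f_r(x)=rx(1-x)$, with $0<r\le4$ and $c=1/2$. Almost every $f_r$ has either an attracting cycle or an acip $\mu_r$ [16]. In the second case we call $r$ *chaotic*.

The measure $\mu_r$ is then unique and ergodic, has positive exponent, and describes Lebesgue almost every orbit. It is supported on a cycle of intervals $I_0\ni c,I_1,\dots,I_{p-1}$ with disjoint interiors, and $g=f_r^p|I_0$ is unimodal and topologically exact [11, 17]. Thus $g$ is admissible.

Let $P_r$ be the pressure of $f_r$ on this cycle, so that the pressure of $g$ is $pP_r$. Recall that $f_r$ is *Collet–Eckmann* if $\liminf n^{-1}\log|Df_r^n(f_rc)|>0$. For chaotic $r$, this is equivalent to $\chi_*(g)>0$ [10, 12].

**Theorem 3.**

*(a) For every chaotic $r$, we have $1-J_k=e^{kP_r(2)+o(k)}$. Here $P_r(2)<0$ exactly when $f_r$ is Collet–Eckmann.*

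*(b) For Lebesgue almost every chaotic $r$,*
$$1-J_k=k^{-\theta_r+o(1)}e^{kP_r(2)},$$
*where $\theta_r$ is the positive solution of $P_r(2-2\theta)+\theta P_r(2)=0$. Moreover, $1/2<\theta_r<1$ and $0<-P_r(2)<h(\mu_r)$.*

*(c) There are chaotic $r,r'$ such that $H_k(r)<H_k(r')$ and $J_k(r)>J_k(r')$ for all large $k$.*

*Proof of (a).* For $k\ge p$, a pattern determines the interval $I_j$ in which the window starts. Each $I_j$ with $j\neq0$ maps monotonically onto $I_0$. Hence, given $j$, the pattern determines the $g$-pattern of length $\lfloor k/p\rfloor$ starting at the first visit to $I_0$. It is in turn determined by the $g$-pattern of length $\lfloor k/p\rfloor+2$. Consequently
$$p^{-1}Q^g_{\lfloor k/p\rfloor+2}(2)\le Q_k^{f_r}(2)\le p^{-1}Q^g_{\lfloor k/p\rfloor}(2).\tag{15}$$
Apply Theorem 1 and (2) to $g$, and use (1). ∎

*Proof of (b).* Write $f=g$ and $I=I_0$, and let $\mu$, $P$ and $\chi_*$ refer to this map. By Avila and Moreira [18, Corollary 1.1], for almost every chaotic $r$,
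$$\lim n^{-1}\log|Df^n(fc)|=\lambda:=\chi(\mu)=h(\mu)>0.\tag{16}$$
In particular, $\chi_*>0$. Discarding countably many parameters, we may assume that the critical orbit is infinite.

*Step 1: the strict inequalities.* By (2), $P(t)\ge(1-t)\lambda$, with equality at $t=1$. If $P(2)=-\lambda$, convexity gives equality on $[1,2]$. Analyticity near $[0,1]$, from (F3), then gives $P(0)=\lambda$, so $\mu$ has maximal entropy.

By Dobbs and Mihalache [19], an S-unimodal map of positive entropy has an absolutely continuous measure of maximal entropy only if it is pre-Chebyshev. Such a map has a finite critical orbit. Hence $P(2)>-\lambda$. Also $\theta<1$, because $G(1)=P(0)+P(2)>\lambda-\lambda=0$.

By (15) and Theorem 2, it remains to prove (9). Suppose that it fails. Then $P(2)=-2\chi_*$ by (2), so $\chi_*<\lambda/2$.

*Step 2: some measure has exponent $\chi_*$.* Choose $\lambda'$ and $\eta>0$ with $\chi_*<\lambda'<\lambda/2-2\eta$. For $x\ne c$ near $c$, put
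$$b(x)=\Big\lfloor\frac{2\log(1/|x-c|)}{\lambda+2\eta}\Big\rfloor.$$
Then $|fx-fc|\asymp|x-c|^2\asymp e^{-b(x)(\lambda+2\eta)}$. Lemma 2 at $fc$ and (16) give
$$|Df^{b(x)}(x)|\asymp|x-c|\,|Df^{b(x)-1}(fc)|\gtrsim e^{b(x)(\lambda/2-2\eta)}.$$
Thus $|Df^{b(x)}(x)|\ge e^{\lambda'b(x)}$ when $x$ is close enough to $c$.

Take periodic measures $\omega_j$ with $\chi(\omega_j)\to\chi_*$ that converge weakly. By (F1), $\log|f'|$ is integrable for their limit. We can therefore choose $\kappa_j\to0$ so slowly that $\log|f'|$ is uniformly integrable for the restrictions of $\omega_j$ to $\{|x-c|\ge\kappa_j\}$.

Follow the $j$th periodic orbit. If the current point $x$ has $|x-c|<\kappa_j$, delete $b(x)$ consecutive times starting with the current one. Otherwise keep the current time and move on. Let $\omega_j'\le\omega_j$ be the frequency measure of the kept times, and let $\alpha_j$ be its mass. Then
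$$\chi(\omega_j)\ge\int\log|f'|\,d\omega_j'+(1-\alpha_j)\lambda'.$$

The lengths of the deleted stretches tend to infinity. So any subsequential limit $\omega'$ of $\omega_j'$ is invariant. Let $\alpha$ be its mass. Uniform integrability gives
$$\chi_*\ge\int\log|f'|\,d\omega'+(1-\alpha)\lambda'\ge\alpha\chi_*+(1-\alpha)\lambda'.$$
Hence $\alpha=1$ and $\chi(\omega')=\chi_*$. Let $\omega$ be an ergodic component with $\chi(\omega)=\chi_*$.

*Step 3: a contradiction.* We adapt the construction of free iterated function systems in [20]. The critical orbit contains no periodic point, so it is $\omega$-null. We can choose an $\omega$-typical backward orbit $(x_{-n})_{n\ge0}$, with $x_0\in\operatorname{int}I$ outside the critical orbit, that has two further properties.

- By the unstable manifold theorem [13], some open interval $T\ni x_0$ pulls back diffeomorphically along this orbit, with distortion at most $2$.
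- By Atkinson's recurrence theorem for cocycles of mean zero [21], there are $n_i\to\infty$ with $x_{-n_i}\to x_0$ and $\log|Df^{n_i}(x_{-n_i})|-n_i\chi_*\to0$.

In particular, the pull-backs of $T$ of orders $n_i$ shrink to $x_0$. By exactness, $x_0$ has two preimages in $T$ under some $f^M$. They are not critical for $f^M$, and they lie in different laps of order $M$.

Put $N_i=n_i+M$. For large $i$, continue the pull-back of order $n_i$ through one of these two preimages, choosing one whose lap does not contain $x_{-N_i}$. This gives inverse branches $\phi_i:T\to T$ of $f^{N_i}$ with
$$|D\phi_i|\ge ae^{-N_i\chi_*},$$
where $a>0$ does not depend on $i$.

Pass to a subsequence with $n_{i+1}\ge N_i$. For $j>i$, the itinerary of $\phi_j$ ends with the first $N_i$ symbols of the itinerary of $x_{-N_i}$, and these differ from the itinerary of $\phi_i$. So none of the itineraries is a suffix of another. Distinct compositions of the $\phi_i$ therefore have distinct itineraries.

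Choose $K$ with $Ka^2\ge2$. The $s$-fold compositions of $\phi_1,\dots,\phi_K$ give $K^s$ distinct laps, with orders between $s$ and $sN_K$. Those of order $n$ have length at least $|T|a^se^{-n\chi_*}$. So for some $n$ in this range,
$$L_n(2)\ge|T|^2\,\frac{2^s}{sN_K}\,e^{-2n\chi_*}.$$
Letting $s\to\infty$ and using (8) gives $P(2)\ge-2\chi_*+(\log2)/N_K$. This contradiction proves (9). ∎

*Proof of (c).* Let $r'$ be the Fibonacci parameter, which has an acip but is not Collet–Eckmann [22]. By (a), $1-J_k(r')=e^{-o(k)}$.

Let $r$ be a band-merging parameter, at which the $j$th period-doubling renormalization is a full unimodal map. The critical orbit lands on a repelling cycle, so $f_r$ is chaotic and Collet–Eckmann. By (a), $1-J_k(r)$ decays exponentially. On the other hand, $h(\mu_r)\le2^{-j}\log2<h(\mu_{r'})$ for large $j$. The claim follows because $H_k/k$ converges to the entropy [3]. ∎

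## 4. Conclusions

On chaotic interval maps, permutation extropy approaches $1$ at the exponential rate $-P(2)$, whereas permutation entropy grows at the Kolmogorov–Sinai rate. For almost every chaotic logistic parameter these two rates differ, and $1-J_k$ carries a further factor $k^{-\theta+o(1)}$ with $1/2<\theta<1$. Opposite rankings of the kind observed in [1] can persist for infinitely long series and all large embedding dimensions.

The results are asymptotic in $k$ and concern limiting frequencies. They do not decide the comparison between $r=3.6$ and $r=3.7$ made in [1], and they do not cover the Hénon or Burgers maps. Further work could address those maps and the factor $k^{o(1)}$ in Theorem 2.
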